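\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ispec}{\iota_{\mathrm{spec}}}
\newcommand{\np}{\mathrm n_+}
\newcommand{\nm}{\mathrm n_-}
\newcommand{\tr}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

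\title{Spectral index and instability of periodic orbits of\\ non-autonomous Lagrangian systems: the optimal criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portaluri, Wu and Yang proved that the parity of the spectral index can force a periodic orbit of a possibly non-convex Lagrangian system to be linearly unstable. We determine exactly which pairs (spectral index, linearized Poincaré map) occur, in every dimension and signature, with no non-degeneracy assumption on the orbit and no growth assumption on the Lagrangian. Every admissible pair is produced by a potential along any prescribed loop. We also disprove the nonlinear version of the criterion, which holds for isolated minimizers in dimension one. In every dimension $n\ge2$ there is a Lyapunov stable isolated minimizer whose index has the unstable parity.
\end{abstract}

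\section{Introduction}

Poincaré showed that a non-degenerate minimizing closed geodesic on an orientable surface is hyperbolic. In higher dimension minimizers need not be hyperbolic, as Carathéodory observed (see \cite{Ure18}), but a parity rule survives. For non-degenerate orbits of convex Lagrangians it follows from Hill's formula and yields a real multiplier greater than $1$; see Treschev \cite{Tre88} and Bolotin and Treschev \cite{BT10}. Degenerate closed geodesics were treated in \cite{HS10} and semi-Riemannian ones in \cite{HPY19}.

Portaluri, Wu and Yang \cite{PWY21} extended the rule to non-autonomous Lagrangians which are non-degenerate and exactly quadratic in the velocity. There the Morse index is replaced by a spectral flow, and the conclusion is linear instability. Related criteria concern a degree index \cite{PW20}, free period problems \cite{PWY22} and elliptic relative equilibria \cite{HW26}. For reversible orbits the Morse index controls much more of the spectrum \cite{Ure18,HWY20,PW26}.

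This leaves two questions. Without symmetry, what exactly does the index say about the linearized Poincaré map? And is an isolated minimizer with the unstable parity also Lyapunov unstable, as it is in dimension one by the work of Dancer and Ortega \cite{DO94} and Ureña \cite{Ure06}? We answer both for smooth Lagrangians.

\subsection{The problem and the main results}

Let $M$ be an $n$-manifold, $\T=\R/T\Z$, and $L:\T\times TM\to\R$ a smooth function. Let $x$ be a $T$-periodic solution of the Euler--Lagrange equation. Our only assumption is
\begin{itemize}
\item[\bf(N)] $P(t)=L_{vv}(t,x(t),x'(t))$ is non-degenerate for every $t$.
\end{itemize}
Let $m$ be the negative index of $P(t)$. Put $o(x)=0$ if $x$ preserves orientation and $o(x)=1$ otherwise. We write $\PP$ for the linearized Poincaré map and $\ispec(x)$ for the spectral index, which is the Morse index if $m=0$ (see Section~\ref{s:frame}). The orbit is \emph{linearly stable} if $\PP$ is semisimple with spectrum on the unit circle.

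For $\Phi\in\Sp(2n)$ let $\nu(\Phi)=\dim\ker(\Phi-I)$, and let $r(\Phi)$ be the number of eigenvalues in $(1,\infty)$, with algebraic multiplicity. Let $\kappa(\Phi)$ be the positive index of the quadratic form $z\mapsto\omega(z,\Phi z)$ on $\ker(\Phi-I)^{2n}$. Finally, consider the Hermitian matrices
\[
H_\tau(\Phi)=\Phi^\tr J-J\Phi+i\tau(\Phi-I)^\tr J(\Phi-I),\qquad\tau\in\R,
\]
and set
\[
\beta(\Phi)=\max\Big\{0,\ n-\nu(\Phi)-\min_{\tau\in\R}\nm\big(H_\tau(\Phi)\big)\Big\}\in\{0,\dots,n\}.
\]
All four integers are invariant under symplectic conjugation.

\begin{mainthm}\label{t:nec}
Under \textup{(N)}, the pair $(k,\Phi)=(\ispec(x),\PP)$ satisfies
\begin{itemize}
\item[\bf(C1)] $k+n+o(x)\equiv r(\Phi)+\kappa(\Phi)\pmod 2$;
\item[\bf(C2)] $k\ge\beta(\Phi)$ if $m=0$, and $k\le-\nu(\Phi)-\beta(\Phi^{-1})$ if $m=n$.
\end{itemize}
\end{mainthm}

Condition (C2) is void for $0<m<n$. There is no other restriction, even for mechanical systems with a prescribed kinetic energy.

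\begin{mainthm}\label{t:suf}
Let $g$ be a semi-Riemannian metric of index $m\in\{0,\dots,n\}$ on $M$ and let $x:\T\to M$ be any smooth loop. Suppose that $(k,\Phi)\in\Z\times\Sp(2n)$ satisfies \textup{(C1)} and \textup{(C2)}. Then there is $V\in C_c^\infty(\T\times M)$ such that $x$ is an orbit of $L=\frac12g(v,v)-V(t,q)$, $\ispec(x)=k$, and $\PP$ is symplectically conjugate to $\Phi$.
\end{mainthm}

The main theorem of \cite{PWY21} states that $x$ is linearly unstable if $\ispec(x)+n+o(x)$ is odd. We obtain a stronger conclusion and a converse.

\begin{maincor}\label{c:odd}
Assume \textup{(N)} and let $\ispec(x)+n+o(x)$ be odd. Then $\PP$ has an odd number of eigenvalues in $(1,\infty)$, or it has a Jordan block of even size at $1$. In particular, if the multiplier $1$ is absent or semisimple, then $x$ is exponentially unstable.
\end{maincor}

\begin{maincor}\label{c:even}
Let $g,x$ be as in Theorem~\ref{t:suf} and let $k+n+o(x)$ be even, with $k\ge0$ if $m=0$ and $k\le0$ if $m=n$. Then some potential makes $x$ a non-degenerate, linearly stable orbit of spectral index $k$.
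\end{maincor}

The parity alone cannot imply Lyapunov instability: the zero solution of $u''+u^3=0$ is stable and has Morse index $0$. That solution does not minimize the action, however. Our last theorem shows that for $n\ge2$ minimality does not help.

\begin{mainthm}\label{t:lyap}
For every $n\ge2$ there are an $n$-manifold, a smooth time-periodic Tonelli Lagrangian on it, and a $T$-periodic orbit $x$ such that
\begin{enumerate}
\item $x$ is the unique minimizer of the action in its free homotopy class, and is $C^1$-isolated among $T$-periodic orbits;
\item $\ispec(x)+n+o(x)$ is odd;
\item $x$ is Lyapunov stable.
\end{enumerate}
\end{mainthm}

\begin{rem}
Theorem~\ref{t:nec} rests on classical ideas. For $m=0$ and $\nu=0$, (C1) follows from \cite{BT10}, where the form defining $\kappa$ also appears, up to sign, for degeneracies caused by symmetries. The general correction term is closely related to Long's splitting numbers \cite{Lon02}. Condition (C2) expresses the non-negativity of Bott's index function \cite{Bot56}. The main new results are Theorems~\ref{t:suf} and~\ref{t:lyap}.

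The closest result to Theorem~\ref{t:lyap} known to us is due to Enciso and Peralta-Salas \cite{EP26}. They construct a stable rest point for a smooth magnetic field in $\R^3$. It can be viewed as a non-strict local minimizer, lying in a three-parameter family of equilibria. The use of barriers at shrinking scales comes from \cite{KT99,EP26}, but our barriers are of a different kind. Our examples are neither analytic nor quadratic in the velocity, and we do not settle the nonlinear question within those classes.
\end{rem}

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item Points of $\R^{2n}$ are written $z=(y,u)$, momentum first. We put $J(y,u)=(-u,y)$ and $\omega(z,z')=\ip{Jz}{z'}$. Hermitian products are linear in the first entry.
\item $\np$ and $\nm$ are the positive and negative indices of a form, and $\U\subset\C$ is the unit circle.
\item $G=\diag(I_{n-m},-I_m)$, and $\widehat A=\diag(A^{-\tr},A)$ for $A\in\GL(n)$.
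\end{itemize}

\section{Variational framework}\label{s:frame}

\subsection{Second variation and spectral index}

Choose a frame $E(t):\R^n\to T_{x(t)}M$ in which $P(t)=G$ and $E(t+T)=E(t)A$. Then $\sign\det A=(-1)^{o(x)}$. In the charts $u\mapsto\exp_{x(t)}(E(t)u)$ the second variation is the form $I_0$ of the family
\[
I_s(u)=\int_0^T\big[\ip{Gu'}{u'}+2\ip{Qu}{u'}+\ip{Ru}{u}+s\ip{Gu}{u}\big]dt
\]
on $\mathcal H=\{u\in H^1([0,T],\R^n):u(0)=Au(T)\}$. We compute it on smooth variations and extend it by continuity, so no growth condition on $L$ is needed. Each $I_s$ is a compact perturbation of $\int\ip{Gu'}{u'}+\ip{Gu}{u}$, hence Fredholm.

The \emph{spectral index} $\ispec(x)$ is the spectral flow of $(I_s)_{0\le s\le s_0}$ for large $s_0$. This is the path of the operators $\mathcal A_s=\mathcal A_0+sP$ used in the proof of the main theorem of \cite{PWY21}. It does not depend on the frame.

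A Jacobi field $u$ has momentum $y=Gu'+Qu$. If $\psi(t)$ is the fundamental matrix of the Jacobi equation in the variables $(y,u)$, then $\PP$ is represented by $\widehat A\psi(T)$.

\subsection{Chains of twist matrices}

Write $F\in\Sp(2n)$ as $F(y_0,a)=(y_1,b)$, with $b=X_Fy_0+D_Fa$. We call $F$ a \emph{twist matrix} if $X_F$ is invertible. Then $(a,b)$ determines $(y_0,y_1)$, and
\[
S_F(a,b)=\ip{y_1}{b}-\ip{y_0}{a}
\]
is a quadratic form with $\frac12\nabla S_F=(-y_0,y_1)$ and mixed term $-2\ip{X_F^{-1}b}{a}$. Conversely, every quadratic form with invertible mixed term is $S_F$ for a unique twist matrix $F$.

A \emph{chain} is a sequence $c=(F_1,\dots,F_N)$ of twist matrices, and its \emph{product} is $\Phi=F_N\cdots F_1$. Every $\Phi$ is the product of a chain of length two. Indeed, with $\Lambda=\{u=0\}$, it suffices to take $F_1^{-1}\Lambda$ transverse to both $\Lambda$ and $\Phi^{-1}\Lambda$.

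On sequences $u=(u_0,\dots,u_N)$ let $S(u)=\sum_jS_{F_j}(u_{j-1},u_j)$, extended as a Hermitian form. For $\lambda\in\U$ put $V_\lambda=\{u:u_N=\lambda u_0\}$ and
\[
i_\lambda(c)=\nm(S|V_\lambda),\qquad\mu(c)=\min_{\lambda\in\U}i_\lambda(c),\qquad(-1)^{o(c)}=\prod_j\sign\det X_{F_j}.
\]
Let $V_0=\{u:u_0=u_N=0\}$. Its $S$-orthogonal consists of the \emph{orbits}, that is, the sequences given by $(y_j,u_j)=F_j\cdots F_1z$. They are parametrized bijectively by $z=(y_0,u_0)$. If $u$ is an orbit, then
\begin{equation}\label{e:green}
S(u,v)=\ip{y_N}{v_N}-\ip{y_0}{v_0}\qquad\text{for all }v.
\end{equation}
Hence $\ker(S|V_\lambda)\cong\ker(\Phi-\lambda I)$.

\section{Spectral index, Bott function and Poincaré map}

\subsection{Reduction to finite dimension}

To a partition $0=t_0<\dots<t_N=T$ we associate the matrices $\psi(t_j)\psi(t_{j-1})^{-1}$, the last of them multiplied on the left by $\widehat A$.

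\begin{prop}\label{p:red}
For every sufficiently fine partition these matrices form a chain $c$ with product $\PP$, and
\[
\ispec(x)=i_1(c)-Nm,\qquad o(c)\equiv o(x)+Nm\pmod2 .
\]
\end{prop}

\begin{proof}
Over an interval of length $\ell$ the transfer matrix has $X=\ell G+O(\ell^2)$. This gives the twist property and the congruence. The form $S|V_1$ is the restriction of $I_0$ to broken Jacobi fields, so its index does not depend on the frame. We may therefore split $x^*TM$ into $P$-orthogonal positive and negative subbundles and assume $A\in\mathrm O(n-m)\times\mathrm O(m)$. Then $G$ preserves $\mathcal H$.

For $\theta\in[0,1]$ let $I_{\theta,s}$ be $I_s$ with $(Q,R)$ replaced by $(\theta Q,\theta R)$. There is a constant $C$ such that
\[
I_{\theta,s}(u,Gu)\ge\tfrac12\|u'\|_{L^2}^2+(s-C)\|u\|_{L^2}^2 .
\]
Thus $I_{\theta,s}$ is non-degenerate for $s>C$. If the mesh is small, Poincaré's inequality shows that it is also non-degenerate on $\mathcal H_0=\{u:u(t_j)=0\ \forall j\}$ for all $s\ge0$. Hence $\mathcal H=\mathcal H_0\oplus\mathcal V_{\theta,s}$, where the $I_{\theta,s}$-orthogonal complement $\mathcal V_{\theta,s}$ consists of broken Jacobi fields and varies continuously. By Appendix~\ref{s:app}, for $s_0>C$,
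\[
\ispec(x)=\nm(I_{1,0}|\mathcal V_{1,0})-\nm(I_{1,s_0}|\mathcal V_{1,s_0}).
\]
The first term is $i_1(c)$. By non-degeneracy, the second does not change as $\theta$ decreases to $0$. At $\theta=0$ the form is a direct sum, positive definite in the first $n-m$ components and negative definite in the last $m$. So the second term is $Nm$.
\end{proof}

\subsection{The parity formula}

\begin{prop}\label{p:par}
If $c$ has product $\Phi$, then $i_1(c)+n+o(c)\equiv r(\Phi)+\kappa(\Phi)\pmod2$.
\end{prop}

\begin{proof}
Split $\R^{2n}=Z\oplus Z'$, where $Z=\ker(\Phi-I)^{2n}$ and $Z'$ is its symplectic complement. Choose a symmetric $B>0$ for which $Z$ and $Z'$ are $B$-orthogonal. Then $JB$ preserves both. Replace $F_N$ by $e^{-\varepsilon JB}F_N$. For small $\varepsilon$ this gives a chain with product $\Phi_\varepsilon=e^{-\varepsilon JB}\Phi$ and the same $o(c)$.

Differentiate $e^{-\varepsilon JB}F_N(y_0,a)=(y_1,b)=:z_1$ at fixed $(a,b)$ and apply $\omega(z_1,\cdot)$. We find that the last generating form has derivative
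\[
\ip{\dot y_1}{b}-\ip{\dot y_0}{a}=\ip{Bz_1}{z_1}.
\]
This is positive definite on $\ker(S|V_1)$. So for small $\varepsilon>0$ the perturbed form on $V_1$ is non-degenerate and has index $i_1(c)$. Hill's formula \eqref{e:hill} gives
\[
\sign\det(\Phi_\varepsilon-I)=(-1)^{i_1(c)+n+o(c)}.
\]
On $Z'$ this determinant has sign $(-1)^{r(\Phi)}$, since $\Phi$ has $r(\Phi)$ eigenvalues in $(0,1)$ and an even number of negative ones.

On $Z$ consider $b_\varepsilon(z)=\omega(z,\Phi_\varepsilon z)$. In a symplectic basis its matrix is $\frac12J^\tr(\Phi_\varepsilon-I)(I+\Phi_\varepsilon^{-1})$. Hence $\det b_\varepsilon$ has the sign of $\det(\Phi_\varepsilon-I)|_Z$, and $\ker b_0=\ker(\Phi-I)$. On this kernel the derivative of $b_\varepsilon$ is $-\ip{Bz}{z}$. So for small $\varepsilon>0$ the form $b_\varepsilon$ is non-degenerate and $\np(b_\varepsilon)=\kappa(\Phi)$. Since $\dim Z$ is even, the sign on $Z$ is $(-1)^{\kappa(\Phi)}$.
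\end{proof}

\subsection{The Bott function}

The next formula is a finite-dimensional version of the comparison of boundary conditions in \cite{Bot56,BTZ82,HWY20}.

\begin{prop}\label{p:bott}
Let $c$ have product $\Phi$, let $\lambda=e^{i\varphi}\ne1$ and $\tau=\cot(\varphi/2)$. Then
\[
i_\lambda(c)=i_1(c)+\nu(\Phi)-n+\nm\big(H_\tau(\Phi)\big).
\]
In particular $i_\lambda-i_1$ depends only on the conjugacy class of $\Phi$, and $\mu(c)=i_1(c)-\beta(\Phi)$.
\end{prop}

\begin{proof}
On the external sum $V_1\oplus V_\lambda$ let $\Theta(v,w)=S(w)-S(v)$. The map $(v,w)\mapsto v+w$ is onto the space of all sequences. Its kernel $D=\{(-d,d):d\in V_0\}$ is isotropic, of dimension $(N-1)n$. Moreover $(v,w)\in D^\perp$ if and only if $v+w$ is an orbit. Thus $\dim D^\perp=(N+1)n=2Nn-\dim D$, which implies $D\cap\ker\Theta=0$. By \eqref{e:inertia},
\[
\big(Nn-i_1(c)-\nu(\Phi)\big)+i_\lambda(c)=\nm(\Theta)=(N-1)n+\nm(\Theta|D^\perp).
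\]
Let $v+w$ be the orbit of $z=(y_0,a)$, with $\Phi z=(y_N,b)$. Since $(\lambda+1)/(\lambda-1)=-i\tau$, the sequence $w-v$ has end values $-i\tau(b-a)-b$ and $-i\tau(b-a)-a$. By \eqref{e:green},
\begin{align*}
\Theta(v,w)&=\re S(v+w,w-v)\\
&=\re\big[\ip{y_0}{b}-\ip{y_N}{a}+i\tau\ip{y_N-y_0}{b-a}\big]=\tfrac12\ip{H_\tau(\Phi)z}{z}.
\end{align*}
Hence $\nm(\Theta|D^\perp)=\nm(H_\tau(\Phi))$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:nec} and Corollary~\ref{c:odd}}

Let $c$ be the chain of Proposition~\ref{p:red}. Then (C1) follows from Proposition~\ref{p:par}. If $m=0$, then $k=i_1(c)\ge\beta(\Phi)$ because $\mu(c)\ge0$. The reversed chain $c^{-1}=(F_N^{-1},\dots,F_1^{-1})$ has product $\Phi^{-1}$, and $S_{F^{-1}}(b,a)=-S_F(a,b)$. Therefore
\begin{equation}\label{e:rev}
i_1(c)-Nn=-\nu(\Phi)-i_1(c^{-1}),
\end{equation}
which gives (C2) for $m=n$.

For the corollary it suffices to show that $\kappa(\Phi)$ is even when all Jordan blocks at $1$ have odd size. On $Z$ we have $\omega(z,\Phi z)=\omega(z,Yz)$, where $Y=\frac12(\Phi-\Phi^{-1})$ is a nilpotent Hamiltonian matrix with the Jordan type of $\Phi-I$. If all its blocks are odd, Williamson's normal form \cite{Wil36} splits $Z$ into two $Y$-invariant Lagrangian subspaces $\Lambda_1,\Lambda_2$ on which $Y$ has the same Jordan type. The form vanishes on both, so its positive and negative indices agree. Hence $\kappa(\Phi)=\frac12\operatorname{rank}(Y|Z)=\operatorname{rank}(Y|\Lambda_1)$, which is even. \qed

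\section{Some technical lemmas and proof of Theorem~\ref{t:suf}}

We first construct a chain with the required product and index. We then turn it into a potential.

\subsection{Chains having prescribed index}

\begin{lem}\label{l:sub}
Given a chain and $j\in\{0,\dots,n\}$, there is a chain with one more term, the same product, and $i_1$ larger by $j$.
\end{lem}

\begin{proof}
Let $F$ be a term, let $K=X_F^{-\tr}$, and let $C$ be symmetric and invertible with $\nm(C)=j$. In
\[
S_F(a,b)+\ip{C\eta}{\eta},\qquad\eta=\xi-C^{-1}Ka-b,
\]
the terms mixing $a$ and $b$ cancel. The remaining mixed terms are $-2\ip{Ka}{\xi}$ and $-2\ip{C\xi}{b}$. So the sum equals $S_{F'}(a,\xi)+S_{F''}(\xi,b)$ for twist matrices $F',F''$. Eliminating $\xi$ at its critical point shows that $F''F'=F$. Replace $F$ by $(F',F'')$.
\end{proof}

\begin{lem}\label{l:gen}
If $\Phi\in\Sp(2n)$ has simple spectrum, it is conjugate to a twist matrix $F$ such that the one-term chain $(F)$ has $\mu=0$.
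\end{lem}

\begin{proof}
The matrix $\Phi$ is conjugate to a direct sum of a hyperbolic matrix and plane rotations $e^{\pm\theta J}$, with distinct angles $\theta\in(0,\pi)$. We use three models, and compute $i_\lambda$ for $\lambda=e^{i\varphi}$, $\varphi\in[0,\pi]$.

\emph{(i)} A hyperbolic matrix is determined up to conjugacy by the similarity class of its restriction $D$ to the stable subspace. We may assume $\|D\|<1$. The twist matrix with $S=|b-Da|^2$ acts as $D$ on $\{y=0\}$, so it lies in the given class. It has $i_\lambda=0$ for all $\lambda$.

\emph{(ii)} For $e^{\pm\theta J}$ we have $S(a,\lambda a)=\pm2(\cos\theta-\cos\varphi)|a|^2/\sin\theta$. So $i_\lambda$ is the indicator function of $\{\varphi<\theta\}$ for the sign $+$, and of $\{\varphi>\theta\}$ for the sign $-$.

\emph{(iii)} Let $\theta_1<\theta_2$, $\alpha=(\theta_1+\theta_2)/2$ and $\delta=(\theta_2-\theta_1)/2$. Let $O$ be the rotation of $\R^2$ by $\alpha$, and $F=\widehat Oe^{\delta J}\in\Sp(4)$. The form $S_F(a,\lambda a)$ has eigenvalues $2(\cos\delta-\cos(\varphi\mp\alpha))/\sin\delta$. So $i_\lambda$ is the indicator function of $(\theta_1,\theta_2)$. The eigenvalues of $F$ are $e^{\pm i\theta_1},e^{\pm i\theta_2}$, so $F$ is conjugate to a sum of two rotations. The jumps of $i_\lambda$ are conjugacy invariants by Proposition~\ref{p:bott}. Comparison with (ii) shows that this sum is $e^{-\theta_1J}\oplus e^{\theta_2J}$.

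List the angles of $\Phi$ in increasing order, each with its sign. As long as two consecutive entries have signs $(-,+)$, delete them and represent them by (iii). Represent the remaining angles by (ii) and the hyperbolic part by (i), and let $F$ be the direct sum. In the final list every $+$ precedes every $-$, and no entry lies between the two angles of a deleted pair. Let $\varphi$ be the largest remaining angle with sign $+$, or $0$ if there is none. Every summand has index $0$ at $e^{i\varphi}$.
\end{proof}

To reach arbitrary Jordan structures we append one more term.

\begin{lem}\label{l:app}
Let $\Pi\in\Sp(2n)$ satisfy $\omega(z,\Pi z)>0$ for $z\ne0$, and let $c$ have product $\Psi$. Then $\Pi$ is a twist matrix, and $\mu(c,\Pi)-\mu(c)$ depends only on the class of $(\Psi,\Pi)$ under simultaneous conjugation.
\end{lem}

\begin{proof}
If $X_\Pi y=0$, then $z=(y,0)$ has $\omega(z,\Pi z)=0$, so $y=0$. By Proposition~\ref{p:bott} it suffices to treat $i_1(c,\Pi)-i_1(c)$.

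Apply \eqref{e:inertia} to the periodic forms of $c$ and of $(c,\Pi)$. In both cases take for $W$ the sequences supported on the interior nodes of $c$. The term $\nm(S|W)$ is the same in the two formulas. The space $W^\perp$ consists of the orbits of $c$, subject to $u_N=u_0$ in the first case and to no condition in the second. Parametrize them by $z=(y_0,u_0)$, so that $(y_N,u_N)=\Psi z$. The form on $W^\perp$ is $\ip{y_N}{u_N}-\ip{y_0}{u_0}$, plus $S_\Pi(u_N,u_0)$ in the second case. The space $W\cap W^\perp$ is given by $u_0=u_N=0$. Inside it, $W\cap\ker S$ is given by $\Psi z=z$, respectively $\Pi\Psi z=z$. Hence the difference of the indices depends only on $(\Psi,\Pi)$.

Now conjugate the pair along a path in the connected group $\Sp(2n)$. The hypothesis on $\Pi$ is preserved. Locally along the path, chains for the conjugates of $\Psi$ can be chosen continuously by varying the last term. Both periodic forms have constant nullity, so their indices are locally constant.
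\end{proof}

\begin{prop}\label{p:chain}
For every $\Phi\in\Sp(2n)$ and every $k\ge\beta(\Phi)$ there is a chain with product conjugate to $\Phi$ and $i_1=k$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:sub} and Proposition~\ref{p:bott} it suffices to find one with $\mu=0$. Let $c=(F_1,\dots,F_N)$ have product $\Phi$. Consider $\Pi=e^{\varepsilon JB}$, with $B$ symmetric, $\|B-I\|<\frac12$ and $0<\varepsilon<\varepsilon_0$. For small $\varepsilon_0$ these matrices form an open set and satisfy the hypothesis of Lemma~\ref{l:app}. Matrices with simple spectrum are dense, so we can choose $\Pi$ such that $\Psi=\Pi^{-1}\Phi$ has simple spectrum.

Put $c'=(F_1,\dots,F_{N-1},\Pi^{-1}F_N)$. If $\varepsilon_0$ is small, this is a chain and $\mu(c')\ge\mu(c)$, by lower semicontinuity of the index and compactness of $\U$. The form of $(c',\Pi)$ has one more variable than that of $c$. Its diagonal block in this variable is
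\[
X_\Pi^{-1}D_\Pi+O(1)=\varepsilon^{-1}B_{11}^{-1}+O(1)>0,
\]
where $B_{11}$ is the upper left block of $B$. Eliminating the variable gives the form of $c$. Hence $\mu(c',\Pi)=\mu(c)\le\mu(c')$.

Lemma~\ref{l:gen} gives a twist matrix $F=C\Psi C^{-1}$ with $\mu(F)=0$. The chain $(F,C\Pi C^{-1})$ has product $C\Phi C^{-1}$, and by Lemma~\ref{l:app}
\[
0\le\mu(F,C\Pi C^{-1})=\mu(c',\Pi)-\mu(c')\le0.\qedhere
\]
\end{proof}

\subsection{Sturm--Liouville operators having prescribed transfer matrix}

The reparametrization in the next proof is the basic device of one-dimensional convex integration \cite{Gro86}.

\begin{lem}\label{l:steer}
Let $\ell>0$ and let $F$ be a twist matrix with $\sign\det X_F=(-1)^m$. There is a smooth symmetric $R$, compactly supported in $(0,\ell)$, such that $Gu''=Ru$ has transfer matrix $F$ over $[0,\ell]$. Moreover, for the chain of any sufficiently fine partition into $N'$ intervals, $S|V_0$ is non-degenerate of index $(N'-1)m$.
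\end{lem}

\begin{proof}
Call a smooth path $U:[0,\ell]\to\GL^+(n)$ \emph{admissible} if $W=GU'U^{-1}$ is symmetric. This property is invariant under reparametrization. For such a path $R=GU''U^{-1}=W'+WGW$ is symmetric, and $u=Uw$ satisfies
\[
\ip{Gu'}{u'}+\ip{Ru}{u}=\ip{U^\tr GUw'}{w'}+\tfrac{d}{dt}\ip{Wu}{u}.
\]
Put $f=(U^\tr GU)^{-1}$ and $\Gamma=\int_0^\ell f\,dt$. Jacobi fields are given by $w'=f\eta$ with $\eta$ constant. If $\Gamma$ is invertible, the transfer matrix is therefore a twist matrix with generating form
\[
\ip{\Gamma^{-1}\Delta}{\Delta}+\ip{W(\ell)b}{b}-\ip{W(0)a}{a},\qquad\Delta=U(\ell)^{-1}b-U(0)^{-1}a.
\]
We require $\Gamma=\ell G$, $U(0)=I$ and $U(\ell)=X_F\Gamma^{-1}\in\GL^+(n)$. The mixed term is then that of $S_F$. The other terms agree for suitable symmetric values $W(0)=W_0$ and $W(\ell)=W_1$. We also require $U=I+tGW_0$ near $0$ and $U=(I+(t-\ell)GW_1)U(\ell)$ near $\ell$. These germs are admissible and have $R=0$.

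To construct $U$, note that the matrices $GW$, with $W$ symmetric, generate the Lie algebra $\mathfrak{gl}(n)$. Indeed they include $e_{ii}$ and one of $e_{ij}\pm e_{ji}$ for $i\ne j$, and the bracket of these is $e_{ij}\mp e_{ji}$. So their exponentials generate $\GL^+(n)$. Concatenating arcs $e^{\sigma(t)GW}U_0$ that come to rest at the junctions, we obtain an admissible path which has the required germs and passes through any given finite set. The map $U\mapsto(U^\tr GU)^{-1}$ is a submersion into the symmetric matrices. We may thus arrange that $G$ is interior to the convex hull of $f([0,\ell])$.

Now reparametrize by $t=\int_0^s\rho$, where $\rho>0$ is smooth, equals $1$ near the ends and has integral $\ell$. This keeps the germs and replaces $\Gamma/\ell$ by $\ell^{-1}\int\rho f$. These averages form a convex set whose closure contains $f([0,\ell])$. The set therefore contains $G$, which completes the construction.

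For a fine partition, the integrals $\Gamma_j$ of $f$ over the subintervals are non-degenerate of index $m$. In terms of the increments $\Delta_j$ of $w$, the form $S|V_0$ is the restriction of $\sum\ip{\Gamma_j^{-1}\Delta_j}{\Delta_j}$ to $\{\sum\Delta_j=0\}$. The orthogonal of this subspace is $\{\Delta_j=\Gamma_j\eta\}$, where the form equals $\ip{\Gamma\eta}{\eta}$. So the restriction is non-degenerate of index $N'm-m$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:suf} and Corollary~\ref{c:even}}

There is a chain $c$ with product conjugate to $\Phi$ and $i_1(c)-Nm=k$, where $N$ is its length. For $m=0$ this is Proposition~\ref{p:chain}. For $m=n$ apply that proposition to $\Phi^{-1}$ and use \eqref{e:rev}. For $0<m<n$ start from any chain; Lemma~\ref{l:sub} with $j=m\pm1$ changes $i_1-Nm$ by $\pm1$. In all cases (C1) and Proposition~\ref{p:par} give
\begin{equation}\label{e:or}
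o(c)\equiv o(x)+Nm\pmod2.
\end{equation}

Take a $g$-parallel orthonormal frame $E$ along $x$, with $E(t+T)=E(t)A$. Set $D_0=I$, $D_N=A^{-1}$ and $\widetilde F_j=\widehat D_jF_j\widehat D_{j-1}^{-1}$, so that $X_{\widetilde F_j}=D_jX_{F_j}D_{j-1}^\tr$. Choose $D_1,\dots,D_{N-1}\in\GL(n)$ successively so that $\sign\det X_{\widetilde F_j}=(-1)^m$ for $j<N$. By \eqref{e:or} this also holds for $j=N$. Apply Lemma~\ref{l:steer} to the $\widetilde F_j$ on consecutive intervals of length $T/N$. We obtain a smooth $R$ on $[0,T]$ which vanishes near the ends.

In the charts $\exp_{x(t)}(Eu)$ the second variation of the kinetic energy has integrand $\ip{Gu'}{u'}+\ip{R_0u}{u}$, where $R_0$ is the curvature term. Near the graph of $x$ define
\[
V\big(t,\exp_{x(t)}(Eu)\big)=-g(\nabla_tx',Eu)+\tfrac12\ip{(R_0-R)u}{u},
\]
and cut it off. This is a smooth function on $\T\times M$. The loop $x$ is an orbit with Jacobi equation $Gu''=Ru$, and $\widehat A\psi(T)$ is the product of $c$.

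Divide the $j$-th interval finely into $N_j'$ parts. Eliminating the new nodes by Lemma~\ref{l:steer}, we see that the resulting chain has index $i_1(c)+\sum(N_j'-1)m$. Proposition~\ref{p:red} gives $\ispec(x)=i_1(c)-Nm=k$.

For the corollary, the one-term chain $e^{-\theta J}\in\Sp(2n)$, $0<\theta<\pi$, has $i_1=0$. So $\beta(e^{-\theta J})=0$. Take $\Phi=e^{-\theta J}$ if $m<n$ and $\Phi=e^{\theta J}$ if $m=n$. \qed

\section{Stable minimizers and proof of Theorem~\ref{t:lyap}}

In this section $T=2\pi$ and $(y,u)\in\R^2$. A second degree of freedom is written as a complex variable, on which the flow of $\frac12|\cdot|^2$ is multiplication by $e^{it}$.

\subsection{A barrier made of a potential well}

Minimality will require the potential to be non-positive. Such a potential cannot reflect a particle of positive energy on a line. We therefore transfer a little energy to the second degree of freedom, reflect the particle, and give the energy back.

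\begin{lem}\label{l:bar}
Let $r,\delta>0$ and $k\in\mathbb N$. There are $\varepsilon\in(0,r^2/128]$, an interval $\mathcal J=[u_0,u_*]\subset(r,2r)$, a smooth $W(u)$ which is negative on $(r,2r)$ and zero elsewhere, and a smooth compactly supported $K(y,u,\zeta)$, such that $\|W\|_{C^k},\|K\|_{C^k}\le\delta$, $|K|\le|W|/2$, and the flow of
\[
\mathcal E=\tfrac12y^2+W(u)+\tfrac12|\zeta|^2+K(y,u,\zeta)
\]
has the following properties.
\begin{itemize}
\item[\rm(a)] Every orbit starting at $u=u_0$ with $y>0$, $|\mathcal E|\le\varepsilon$ and $|\zeta|^2\le8\varepsilon$ returns to $u=u_0$ with $y<0$ and the same $|\zeta|$.
\item[\rm(b)] Along every orbit starting in $\supp K$, $u$ is strictly monotone for a time $2\pi$.
\item[\rm(c)] The arcs in \textup{(a)} and \textup{(b)} lie in a compact subset of $\{u\in\mathcal J,\ |\zeta|\le r/4,\ (y,W'(u))\ne0\}$.
\end{itemize}
\end{lem}

\begin{proof}
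Fix $r<u_0<u_0+4d<u_1<u_2<2r$. Let $W_0$ be smooth, negative on $(r,u_2)$, zero elsewhere, and equal to $-1$ near $[u_0,u_0+4d]$. Let $W_1$ be smooth, negative on $(u_1,2r)$, zero elsewhere, and such that for a small $\ell>0$
\[
W_1(u)=-3+(u-u_2)^2/\ell^2\qquad\text{for }|u-u_2|\le3\ell/2.
\]
Put $u_*=u_2+3\ell/2$. Fix $v>0$ with $\|vW_0\|_{C^k}<\delta/2$ and $y_0:=\sqrt{2v}<d/10$. We take $W=vW_0+wW_1$, with $w>0$ small and with $W_1$ slightly modified as follows.

\underline{Step 1}. \emph{An isochronous wall.} Let $\tau(e)$ be the time from $u_0$ to the first turning point on the right, for the motion with $\frac12y^2+W=e$. For small $w$ we have $W/w\le-11/4$ on $[u_0,u_2]$. Hence, for $\sigma\in[-\frac52,-\frac32]$,
\[
\sqrt{2w}\,\tau(w\sigma)=f_w(\sigma)+\int_{-3}^\sigma\frac{X'(s)\,ds}{\sqrt{\sigma-s}},\qquad f_w(\sigma)=\int_{u_0}^{u_2}\frac{du}{\sqrt{\sigma-W/w}}.
\]
Here $X(s)=u_2+\ell\sqrt{s+3}$ inverts the right branch of the parabola, and the integral containing it equals $\pi\ell/2$. By dominated convergence, $f_w\to0$ in $C^\infty$ as $w\to0$.

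Let $\chi_1$ be a cutoff supported in $(-\frac52,-\frac32)$ and equal to $1$ near $-2$. Abel's inversion formula says that
\[
\rho(\sigma)=-\frac1\pi\int_{-3}^\sigma\frac{(\chi_1f_w)(s)}{\sqrt{\sigma-s}}\,ds\qquad\text{satisfies}\qquad\int_{-3}^\sigma\frac{\rho'(s)\,ds}{\sqrt{\sigma-s}}=-(\chi_1f_w)(\sigma).
\]
Replace $X$ by $X+\chi_2\rho$, where $\chi_2=1$ for $\sigma\le-\frac32$ and $\chi_2=0$ for $\sigma\ge-1$. This changes $W_1$ on a compact part of its increasing branch, by an amount tending to $0$ in $C^\infty$. Now $\tau$ equals a constant $\tau_*$ near $e=-2w$, and $W'>0$ at the corresponding turning points.

\underline{Step 2}. \emph{Two kicks.} For $u$ near $[u_0,u_0+4d]$, each half-space $\pm y>0$ has canonical coordinates
\[
\mathcal E_0=\tfrac12y^2-v+\tfrac12|\zeta|^2,\qquad s=(u-u_0)/y,\qquad\xi=e^{-is}\zeta.
\]
Let $\alpha(s)$ be a bump function of integral $1$, supported in $[3d/(2y_0),2d/y_0]$. Let $\chi(y,\xi)$ be supported in $\{||y|-y_0|\le y_0/4,\ |\xi|\le r/8\}$ and equal to $1$ near $\{|y|=y_0,\ \xi=0\}$. Neither depends on $w$. Denote by $l_c(\xi)$ the real linear function whose Hamiltonian vector field is the constant $c\in\C$. On $\pm y>0$ put
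\[
K=\alpha(\pm s)\,\chi(y,\xi)\,l_{c_\pm}(\xi),\qquad c_+=2\sqrt w,\qquad c_-=-e^{2i\tau_*}c_+ .
\]
Then $K$ is supported in a fixed compact set on which $9d/8\le u-u_0\le5d/2$, and $K\to0$ in $C^\infty$ as $w\to0$. The norm bounds follow. For $K=0$, orbits from that compact set move with constant non-zero velocity inside $(u_0,u_0+4d)$ for a time $2\pi$. This gives (b), and the corresponding part of (c), for small $w$.

Take $w$ small and then $\varepsilon$ small. Consider an orbit as in (a), with initial value $\zeta_0$. Where $\chi=1$ we have $s'=1$ and $\xi'=\alpha(\pm s)c_\pm$. So $|\xi|$ stays small and, by conservation of $\mathcal E$, $|y|$ stays near $y_0$. Thus $\chi=1$ throughout each kick.

The first kick changes $\xi$ to $\zeta_0+c_+$. Afterwards $\frac12y^2+W=\mathcal E-\frac12|\zeta_0+c_+|^2$ lies in the neighbourhood of $-2w$ where $\tau=\tau_*$. The orbit is reflected, and in the chart $y<0$ it has $\xi=e^{2i\tau_*}(\zeta_0+c_+)$. The second kick changes this to $e^{2i\tau_*}\zeta_0$, which proves (a). These arcs form a compact family, and $y$ vanishes on them only at the turning point. This proves (c).
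\end{proof}

\subsection{Proof of Theorem~\ref{t:lyap}}

\underline{Step 1}. \emph{The Hamiltonian.} Apply Lemma~\ref{l:bar} successively with $(r_k,\delta_k,k)$, obtaining $W_k,K_k,\mathcal J_k,\varepsilon_k$. Here $\delta_k$ is chosen very small once $r_k$ is fixed, and $r_{k+1}$ is chosen so that
\[
9r_{k+1}^2<\varepsilon_k .
\]
Let $\chi_k(u)$ be a cutoff compactly supported in $(r_k,2r_k)$ and equal to $1$ near $\mathcal J_k$.

Next choose a smooth even function $a(u)$, flat at $0$, with $a(0)=0$ and $a'>0$ for $u>0$. Its $C^k$ norms on $[0,2r_k]$ can be made smaller than any prescribed positive numbers, by taking for $a'$ a sum of bump functions with rapidly decreasing coefficients. In particular we arrange that $a(r_k)\le\varepsilon_k$ and that $D_k=W_k+\chi_ka$ is negative on $(r_k,2r_k)$.

Let $\phi(s)=\frac14e^{-1/s}$ for $s>0$ and $\phi(s)=0$ otherwise. Let $\gamma$ be smooth, with $\gamma(0)=0$, $\gamma'>0$ on $[0,\frac1{64})$ and $\gamma=1$ on $[\frac1{64},\infty)$. For $z\in\C$ put $z_k=r_k/2$ and $b_k=\gamma\big((y^2+|z-z_k|^2)/r_k^2\big)$. For $u\ge0$ define
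\begin{gather*}
\mathcal U=-a(u)-\phi(|z|^2-u^2)+\sum_k\big(b_kD_k(u)-\eta_k|z-z_k|^2\big),\qquad\mathcal K=\sum_kK_k(y,u,e^{it}z),\\
h=\tfrac12y^2+\mathcal U+\mathcal K .
\end{gather*}
Extend these functions by the symmetry $(y,u)\mapsto(-y,-u)$; we argue only for $u\ge0$. The small functions $\eta_k(y,u,z)\ge0$ are chosen in Step~2. They are supported in the interior of
\[
N_k=\{r_k\le u\le2r_k,\ |y|\le3r_k,\ |z|\le3r_k\}
\]
and vanish near the $(y,u)$-projection of the compact set in Lemma~\ref{l:bar}(c).

We take $\delta_k,a,\eta_k$ so small that the $k$-th summands have $C^k$ norm at most $2^{-k}$. Then $h$ is smooth, and $\mathcal U+\mathcal K$ is flat at the origin. For $r_k\le u\le2r_k$ and $|z|\le r_k/4$, off $\supp\eta_k$, we have $\mathcal U=\widetilde W_k:=D_k-a$. This equals $W_k$ near $\mathcal J_k$. Since $|K_k|\le|W_k|/2$, it follows that
\begin{equation}\label{e:neg}
\mathcal U+\mathcal K\le0,\qquad\text{with equality only if }u=0,\ z=0.
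\end{equation}
Put $\mathcal E=h+\frac12|z|^2$. We have $\phi(|z|^2-u^2)\le|z|^2/4$, and we may assume that the other terms of $\mathcal U+\mathcal K$ have total absolute value at most $u^2$. Then
\begin{equation}\label{e:en}
\tfrac12y^2+\tfrac14|z|^2-u^2\le\mathcal E\le\tfrac12(y^2+|z|^2).
\end{equation}
In the variable $\zeta=e^{it}z$ the Hamiltonian becomes $\mathcal E$. So $\mathcal E$ is conserved wherever $\mathcal U$ is invariant under rotations of $z$, in particular off the sets $N_k$.

\underline{Step 2}. \emph{Removing the equilibria.} First let all $\eta_k=0$, and consider a critical point of $\frac12y^2+\mathcal U$. The $y$-derivative is $y$ times a positive factor, as the $D_k$ are small. So $y=0$. If $u$ lies in no interval $(r_k,2r_k)$, the $z$-derivative forces $|z|\le u$. The $u$-derivative then forces $u=0$, and the point is the origin.

For $r_k<u<2r_k$, differentiate in the direction $z-z_k$ of the $z$-plane. Both $b_kD_k$ and $-\phi(|z|^2-u^2)$ have non-positive derivative. These derivatives both vanish only if $|z|\le u$ and either $z=z_k$ or $b_k=1$. At $y=0$, $z=z_k$ the $u$-derivative is $-a'\ne0$. So the critical set in this slab is
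\[
C_k=\{y=0,\ b_k=1,\ |z|\le u,\ \widetilde W_k'(u)=0\}.
\]
It is a compact subset of the interior of $N_k$, since $\widetilde W_k'\ne0$ at $r_k$ and $2r_k$. Its $(y,u)$-projection misses that of the compact set in Lemma~\ref{l:bar}(c). It also misses the closed set
\begin{equation}\label{e:transit}
\big\{r_k\le u\le2r_k,\ \tfrac12y^2+\widetilde W_k(u)\ge\widetilde W_k(r_k)\big\},
\end{equation}
because $\widetilde W_k(u)<\widetilde W_k(r_k)$ for $u>r_k$.

Let $\eta_k$ be a small positive multiple of a cutoff which equals $1$ near $C_k$ and vanishes for $(y,u)$ near those two sets. Near $C_k$ the derivative in the direction $z-z_k$ is now strictly negative. On the rest of $\supp\eta_k$ no critical point appears, by compactness, if the multiple is small. Thus the origin is the only critical point of $\frac12y^2+\mathcal U$.

\underline{Step 3}. \emph{The origin is an isolated $2\pi$-periodic orbit of $h$.} By Lemma~\ref{l:bar}(b),(c), a $2\pi$-periodic orbit never meets $\supp\mathcal K$. So it solves the autonomous system of $\frac12y^2+\mathcal U$. The derivative of that vector field at the origin is nilpotent. In a suitable Euclidean norm, the field therefore has Lipschitz constant at most $\frac12$ on a small ball. For a $2\pi$-periodic solution $Y$ in this ball, Wirtinger's inequality gives
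\[
\|Y'\|_{L^2}\le\|Y''\|_{L^2}\le\tfrac12\|Y'\|_{L^2}.
\]
So $Y$ is constant, and $Y=0$ by Step~2.

\underline{Step 4}. \emph{The origin is stable.} Consider an orbit starting with $|u|<r_k$ and $|\mathcal E|\le\varepsilon_k$. While $|u|\le r_k$, the value of $\mathcal E$ can change only in the sets $N_j$, $j>k$, and their mirror images. There $|\mathcal E|\le9r_{k+1}^2<\varepsilon_k$ by \eqref{e:en}. So the bound $|\mathcal E|\le\varepsilon_k$ persists.

Suppose that the orbit reaches $u=r_k$ with $y\ge0$. At that moment $\frac14|z|^2\le\mathcal E+a(r_k)\le2\varepsilon_k$, so $|z|^2\le8\varepsilon_k\le r_k^2/16$. The orbit then moves in the potential $\widetilde W_k$, inside the set \eqref{e:transit}, with constant $|z|$ and $\mathcal E$, until it enters $\mathcal J_k$. By Lemma~\ref{l:bar}(a),(c) it leaves $\mathcal J_k$ to the left with the same $|z|$ and $\mathcal E$. It therefore returns to $u=r_k$. The same holds at $u=-r_k$.

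Hence $|u|\le2r_k$ and $|\mathcal E|\le\varepsilon_k$ for all later times. By \eqref{e:en}, $\frac12y^2+\frac14|z|^2\le5r_k^2$. Since $r_k\to0$, the origin is Lyapunov stable.

\underline{Step 5}. \emph{The Lagrangian.} Let $\chi(y,u,z)$ be a cutoff with values in $[0,1]$, equal to $1$ near the origin and supported in a small ball. Put $\mathcal W=\chi(\mathcal U+\mathcal K)-(1-\chi)\epsilon$, with $\epsilon>0$. By flatness, $\mathcal W$ is arbitrarily $C^2$-small for a suitable choice of $\chi$ and then of $\epsilon$. It still satisfies \eqref{e:neg}. In the variable $Z=p+iq=e^{it/2}z$, the Hamiltonian $\frac12y^2+\mathcal W$ becomes
\[
H=\tfrac12y^2+\tfrac14(p^2+q^2)+\mathcal W(t,y,u,e^{-it/2}Z).
\]
It is uniformly convex in $(y,p)$, has a complete flow, and is invariant under $(t,Z)\mapsto(t+2\pi,-Z)$.

Let $\widetilde L(t,u,q,u',q')$ be its Legendre transform. Testing the supremum at $(y,p)=(u',2q')$ and using \eqref{e:neg}, we get
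\begin{equation}\label{e:min}
\widetilde L\ge L_0:=\tfrac12u'^2+q'^2-\tfrac14q^2,\qquad\text{with equality only if }u=q=0.
\end{equation}
For $|u|\ge1$ we have $\widetilde L=L_0+\epsilon$. So we may restrict $\widetilde L$ to $|u|\le\pi$ and extend it smoothly by the symmetry $(u,q)\mapsto(u+2\pi,-q)$.

Let $M$ be the quotient of $\R\times\R^{n-1}$ by $(\theta,\mathbf q)\mapsto(\theta+2\pi,-\mathbf q)$, where $\mathbf q=(q,q_3,\dots,q_n)$. Then
\[
L=\widetilde L(t,\theta-t,q,\theta'-1,q')+\sum_{j=3}^n\big(q_j'^2-\tfrac19q_j^2\big)
\]
is a Tonelli Lagrangian on $\T\times TM$, and $x(t)=(t,0)$ is an orbit of action $0$.

A loop homotopic to $x$ lifts to a curve with $u=\theta-t$ periodic and $\mathbf q$ antiperiodic. Antiperiodic functions on $[0,2\pi]$ satisfy $\int q'^2\ge\frac14\int q^2$. By \eqref{e:min}, the action of the loop is therefore positive unless the loop is $x$. The $q_j$ are decoupled harmonic oscillators with no non-zero antiperiodic solution. So $x$ is isolated and stable by Steps~3 and~4. Finally, $\ispec(x)$ is the Morse index, which is $0$, and $o(x)\equiv n-1\pmod2$. Hence $\ispec(x)+n+o(x)$ is odd. \qed

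\appendix
\section{On quadratic forms, spectral flow and Hill's formula}\label{s:app}

\emph{Inertia.} For a symmetric or Hermitian form $S$ on a finite-dimensional space and a subspace $W$ with $S$-orthogonal $W^\perp$,
\begin{equation}\label{e:inertia}
\nm(S)=\nm(S|W)+\nm(S|W^\perp)+\dim(W\cap W^\perp)-\dim(W\cap\ker S);
\end{equation}
compare \cite{BTZ82}. To see this, split off a complement of $W\cap W^\perp$ in $W$, which reduces to isotropic $W$. Then complete a basis of a complement of $W\cap\ker S$ in $W$ to an orthogonal sum of hyperbolic planes.

\emph{Spectral flow.} The spectral flow of a path of Fredholm quadratic forms is additive under direct sums, is invariant under continuous families of linear changes of variable, and vanishes on paths of non-degenerate forms \cite{FPR99}. With the endpoint convention of \cite[Appendix B]{PWY21}, a finite-dimensional path $(S_s)_{a\le s\le b}$ has spectral flow $\nm(S_a)-\nm(S_b)$.

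\emph{Hill's formula.} Let $c$ be a chain with product $\Phi$, and let $\mathbf S$ be the matrix of $S|V_1$ in the variables $u_1,\dots,u_N$. The discrete Hill formula \cite[Theorem 2.1]{BT10}, applied to the discrete Lagrangians $\frac12S_{F_j}$, reads
\begin{equation}\label{e:hill}
\det(\Phi-I)=(-1)^n\det\mathbf S\,\prod_{j=1}^N\det X_{F_j}.
\end{equation}

\end{document}
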